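\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{An elementary alternative to metric entropy for regret bounds in simultaneous estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Estimating many normal means at once is a basic task in large-scale inference. Barbehenn and Zhao approached it by minimizing Stein's unbiased risk estimate over a shape-constrained class of rules. They showed that, for $n$ means bounded by $C_n$, the regret is of order $n^{-1/2}(C_n+\log^{1/2}n)^2$. Their proof relies on contraction, chaining, and metric entropy bounds for two function classes, both of which depend on the data. In this paper we give a short proof that uses none of these tools. Up to a term that is the same for all rules, the error of the risk estimate is linear in the rule. It is therefore controlled by two random measures evaluated on half-lines, and one application of Doob's inequality bounds both. We recover the theorem in full, with an explicit constant and at every sample size $n\ge3$. The same argument covers their kernel-based estimators, for which it gives a better dependence on $C_n$.
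\end{abstract}

\section{Introduction}
\label{section-intro}

Many experiments produce one noisy measurement for each of a large number of unknown quantities. The standard model is the Gaussian sequence problem, in which we observe $X_i=\theta_i+\epsilon_i$ for $i=1,\dots,n$. The $\theta_i$ are fixed and unknown, the $\epsilon_i$ are independent $N(0,\sigma^2)$ variables, and $\sigma>0$ is known. A rule $d:\mathbb{R}\to\mathbb{R}$, which may be chosen using the data, has loss and risk
\[
R_n(d)=\frac1n\sum_{i=1}^n\{\theta_i-d(X_i)\}^2,\qquad R(d;\theta)=E\,R_n(d).
\]
Following \citet{Robbins1951}, one measures a procedure against the best non-random rule,
\begin{equation}
\label{oracle}
d^*(x)=\frac{\sum_{i=1}^n\theta_i\,\phi_\sigma(x-\theta_i)}{\sum_{i=1}^n\phi_\sigma(x-\theta_i)},
\end{equation}
where $\phi_\sigma$ is the $N(0,\sigma^2)$ density. The difference $R(d;\theta)-R(d^*;\theta)$ is the regret.

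Empirical Bayes methods imitate $d^*$ through an estimate of a marginal density \citep{BrownGreenshtein2009} or of a prior \citep{JiangZhang2009}. \citet{BarbehennZhao2022} instead fit the rule directly, by minimizing Stein's unbiased risk estimate \citep[SURE;][]{Stein1981} over monotone functions whose derivatives have bounded variation. Their main result, Theorem 2 of that paper, bounds the regret by $\mathcal{O}\{n^{-1/2}(C_n+\log^{1/2}n)^2\}$ when $\max_i|\theta_i|<C_n$. Later work obtained faster rates for other risk minimizers when the means are drawn from a prior. \citet{Jana2023} treated monotone rules in the Poisson model, and \citet{Ghosh2025} treated SURE minimization over Gaussian posterior means. Those results do not apply to the estimator considered here, and the original proof is the only one we know for it.

That proof has two drawbacks. The first is the amount of machinery. It passes through an intermediate loss minimizer and uses two symmetrization arguments, a contraction inequality, Dudley's entropy integral, and entropy bounds for monotone functions and for functions of bounded variation. The second is that the symmetrized classes are built from the sample. Exchanging an observation with an independent copy changes such a class, so this step calls for further justification.

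In this paper we avoid both by exploiting linearity. First, a deterministic inequality bounds the error of SURE, for all rules at once, in terms of two random numbers. Second, after a single symmetrization, each of these numbers becomes the maximum of a random walk. No function class ever appears inside an expectation. Apart from textbook measure theory and Gaussian tail and moment bounds, the only result we quote is Doob's inequality \citep{Doob1953}: if $Z_1,\dots,Z_n$ are independent, centered and square integrable, then
\begin{equation}
\label{Doob}
E\max_{m\le n}\Big(\sum_{i\le m}Z_i\Big)^2\le4\sum_{i=1}^nEZ_i^2 .
\end{equation}
Complete proofs are in Appendix \ref{section-proofs}.

\section{A Signed Measure Framework}
\label{section-framework}

Our starting point is the identity
\begin{equation}
\label{expand}
R_n(d)=\frac1n\sum_{i=1}^n\{X_i-d(X_i)\}^2+\frac2n\sum_{i=1}^n\epsilon_i\,d(X_i)+\frac1n\sum_{i=1}^n(\theta_i^2-X_i^2).
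\end{equation}
The first term is observed and the last does not involve $d$. Only the middle term has to be estimated, and it is linear in $d$.

This suggests working with two random signed measures. Let $f_\theta(x)=n^{-1}\sum_i\phi_\sigma(x-\theta_i)$, write $\nu(g)$ for $\int g\,d\nu$, and define
\begin{equation}
\label{measures}
\nu_0(g)=\frac1n\sum_{i=1}^ng(X_i)-\int gf_\theta\,dx,\qquad
\nu_1(g)=\frac1n\sum_{i=1}^n\epsilon_i\,g(X_i)+\sigma^2\int gf_\theta'\,dx .
\end{equation}
Because $x\phi_\sigma(x)=-\sigma^2\phi_\sigma'(x)$, the measure $\nu_k$ is the weighted empirical measure $n^{-1}\sum_i\epsilon_i^k\delta_{X_i}$ minus its mean, for $k=0,1$.

Lemma \ref{lemma-halfline} shows that a signed measure is small on functions of bounded variation as soon as it is small on half-lines. Here $TV$ denotes pointwise total variation over $\mathbb{R}$, and
\[
V(g)=|g(-\infty)|+TV(g),\qquad \Delta(\nu)=\sup_{t\in\mathbb{R}}\big|\nu\{(t,\infty)\}\big| .
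\]

\begin{lemma}
\label{lemma-halfline}
If $\nu$ is a finite signed measure on $\mathbb{R}$ and $TV(g)<\infty$, then $|\nu(g)|\le V(g)\,\Delta(\nu)$.
\end{lemma}

The lemma is deterministic, so we may apply it to functions that depend on the data in any way. It remains to bound $\Delta_0=\Delta(\nu_0)$ and $\Delta_1=\Delta(\nu_1)$. We write $\|Y\|_p=(E|Y|^p)^{1/p}$.

\begin{lemma}
\label{lemma-max}
For every $\theta\in\mathbb{R}^n$ and $k\in\{0,1\}$, we have $\|\Delta_k\|_2\le4\sigma^kn^{-1/2}$.
\end{lemma}

Both lemmas rest on classical ideas. Lemma \ref{lemma-halfline} is a form of the inequality of \citet{Koksma1942}, and the symmetrization behind Lemma \ref{lemma-max} is standard \citep[Section 2.3]{VandervaartWellner1996}. The closest precedent in shrinkage estimation is the work of \citet{XieKouBrown2012,XieKouBrown2016}, which builds on \citet{Li1986}. They control unbiased risk estimates over monotone sequences of linear shrinkage factors by passing to partial sums and applying Doob's inequality. \citet{LiBarber2019} similarly reduce the Rademacher complexity of monotone vectors to the maximum of a random walk. In those arguments the coordinates come with a fixed order. Here the observations themselves supply the order, and the device must be applied to a nonlinear rule and to its derivative. Our contribution is to show that this is enough for the theorems of \citet{BarbehennZhao2022}.

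\section{Regret of Constrained SURE Minimization}
\label{section-sure}

We now recall the estimator. Given $b_n>0$, let
\[
I_n=[\min_iX_i-b_n,\ \max_iX_i+b_n],\qquad \tau_n=\sigma^{-2}|I_n|^2,
\]
where $|I_n|$ is the length of the interval. The class $\mathcal{D}_{1,n}$ consists of all absolutely continuous, non-decreasing $d:\mathbb{R}\to I_n$ with $TV(d')\le\tau_n$. The estimator $\hat d$ is any measurable minimizer over $\mathcal{D}_{1,n}$ of
\begin{equation}
\label{SURE}
\hat R_1(d)=\frac1n\sum_{i=1}^n\{X_i-d(X_i)\}^2+\frac{2\sigma^2}n\sum_{i=1}^nd'(X_i)-\sigma^2 .
\end{equation}
Any convention for $d'$ at kinks is allowed, provided that the constraint and the criterion use the same one.

To compare $\hat d$ with $d^*$, we need to know that $d^*$ is usually feasible and that the class is not too wide. Suppose that $\max_i|\theta_i|\le C_n$, and put
\[
A=\{\theta_1,\dots,\theta_n\in I_n\},\qquad M=C_n+\max_i|\epsilon_i|+b_n,\qquad K_n=C_n+5\sigma\log^{1/2}n .
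\]
The interval $[-M,M]$ always contains $I_n$ and every $\theta_i$.

\begin{lemma}
\label{lemma-oracle}
Let $n\ge3$ and $b_n=(\kappa\sigma^2\log n)^{1/2}$ with $0<\kappa\le3$. Then
\begin{enumerate}
\item[(a)] $d^*\in\mathcal{D}_{1,n}$ on the event $A$;
\item[(b)] $P(A^c)\le n^{-\kappa/2}$;
\item[(c)] $\|M\|_4\le K_n$.
\end{enumerate}
\end{lemma}

The calculation behind (a) is that of \citet[Proposition 2]{BarbehennZhao2022}, and we include a condensed version of it. Part (b) saves a factor of order $n$ over their Lemma 1, because only the largest and the smallest mean need to be examined.

Theorem \ref{thrm-sure} is the main theorem of \citet{BarbehennZhao2022}, with the same estimator and assumptions, in non-asymptotic form.

\begin{theorem}
\label{thrm-sure}
Let $n\ge3$, $\max_i|\theta_i|\le C_n$, and $b_n=(3\sigma^2\log n)^{1/2}$. Then
\[
R(\hat d;\theta)-R(d^*;\theta)\le78\,n^{-1/2}\big(C_n+5\sigma\log^{1/2}n\big)^2 .
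\]
In particular, for fixed $\sigma$ the regret is $\mathcal{O}\{n^{-1/2}(C_n+\log^{1/2}n)^2\}$.
\end{theorem}

The proof shows that $R_n(d)-\hat R_1(d)$ equals $2\nu_1(d)-2\sigma^2\nu_0(d')$, up to a term free of $d$. Lemma \ref{lemma-halfline} bounds these two terms by multiples of $M\Delta_1$ and $M^2\Delta_0$, and Lemmas \ref{lemma-max} and \ref{lemma-oracle} bound their expectations.

\section{Regret of Biased Risk Minimization}
\label{section-kde}

\citet{BarbehennZhao2022} also showed that the constraint on $d'$ can be dropped if the penalty in \eqref{SURE} is smoothed. The same three lemmas handle this case. For $h>0$, let $\hat f_h(x)=n^{-1}\sum_i\phi_h(x-X_i)$ and
\begin{equation}
\label{biased}
\hat R_0(d;h)=\frac1n\sum_{i=1}^n\{X_i-d(X_i)\}^2+2\sigma^2\int\hat f_h\,d\mu_d-\sigma^2,
\end{equation}
where $\mu_d$ is the Lebesgue--Stieltjes measure of $d$. They minimize over either
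\[
\mathcal{D}_{0,n}=\{d:\mathbb{R}\to I_n\mid d\text{ non-decreasing}\}
\quad\text{or}\quad
\mathcal{C}_{0,n}=\{d:\mathbb{R}\to I_n\mid TV(d)\le|I_n|\}.
\]
They write the penalty as a derivative term plus a jump term. This agrees with \eqref{biased} unless $d$ has a singular continuous part. Such functions must either be penalized as in \eqref{biased} or be excluded, since otherwise they could interpolate the data at no cost. Theorem \ref{thrm-kde} covers both classes under both conventions.

\begin{theorem}
\label{thrm-kde}
Let $n\ge3$, $\max_i|\theta_i|\le C_n$, $h>0$, and $b_n=\{(8/3)\sigma^2\log n\}^{1/2}$. Let $\tilde d_h$ be a measurable minimizer of $\hat R_0(d;h)$ over a class $\mathcal{D}$ with $\mathcal{D}_{1,n}\subseteq\mathcal{D}\subseteq\mathcal{C}_{0,n}$. Then
\[
R(\tilde d_h;\theta)-R(d^*;\theta)\le48\,\sigma K_n\Big(\frac1{n^{1/2}}+\frac{\sigma}{hn^{1/2}}+\frac{h^2}{\sigma^2}\Big)+4n^{-2/3}K_n^2 .
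\]
In particular, if $h\asymp\sigma n^{-1/6}$, the regret is $\mathcal{O}(\sigma n^{-1/3}K_n+n^{-2/3}K_n^2)$.
\end{theorem}

This implies the rate $n^{-1/3}(C_n+\log^{1/2}n)^2$ in their Theorem 4 and Corollary 1. For fixed $\sigma$, our bound tends to zero when $C_n=o(n^{1/3})$, whereas that rate requires $C_n=o(n^{1/6})$. Their bound on the error of the penalty was already linear in $C_n$, and the gain comes from Lemma \ref{lemma-oracle}(b). The one additional step in the proof bounds the fluctuation of $\hat f_h$ by the variation of the kernel times $\Delta_0$, an idea that goes back to \citet{Nadaraya1965}.

\section{Discussion}
\label{section-disc}

We have shown that the regret bounds of \citet{BarbehennZhao2022} follow from the behavior of two empirical measures on half-lines. The argument also shows which assumptions matter. Monotonicity enters Theorem \ref{thrm-sure} only through the inequality $TV(d)\le|I_n|$, and can be replaced by it. Exact optimization is not needed either: minimizing either criterion to within $\eta$ adds at most $\eta$ to the bounds.

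The method has two limitations. It does not use the curvature of the loss, so it does not yield fast rates like those of \citet{Jana2023} and \citet{Ghosh2025}. It also depends on the ordering of the real line, and multivariate observations would require a different maximal inequality.

\appendix

\section{Proofs}
\label{section-proofs}

\begin{proof}[Proof of Lemma \ref{lemma-halfline}]
By continuity of measure, $|\nu(H)|\le\Delta(\nu)$ whenever $H$ is $(t,\infty)$, $[t,\infty)$ or $\mathbb{R}$. Jordan's decomposition gives $g=g(-\infty)+g_1-g_2$, where $g_1,g_2\ge0$ are non-decreasing and $\sup g_1+\sup g_2=TV(g)$. By Fubini's theorem,
\[
\nu(g_j)=\int_0^{\sup g_j}\nu\{x:g_j(x)>u\}\,du .
\]
Each of these level sets is a set $H$ as above, so $|\nu(g_j)|\le\Delta(\nu)\sup g_j$. The constant term contributes at most $|g(-\infty)|\,\Delta(\nu)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma-max}]
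Put $Y_i(t)=\epsilon_i^k\,1(X_i>t)$, so that $n\Delta_k=\sup_t|\sum_i\{Y_i(t)-EY_i(t)\}|$. By right-continuity, all suprema may be taken over rational $t$. Let $\tilde Y_i$ be independent copies of the $Y_i$, and let $s_i$ be independent uniform signs, independent of everything else. Jensen's inequality, the symmetry of $Y_i-\tilde Y_i$, and the triangle inequality give
\[
n\|\Delta_k\|_2\le\Big\|\sup_t\Big|\sum_is_i\{Y_i(t)-\tilde Y_i(t)\}\Big|\,\Big\|_2\le2\,\Big\|\sup_t\Big|\sum_is_iY_i(t)\Big|\,\Big\|_2 .
\]
Condition on the data and relabel so that $X_1\ge\dots\ge X_n$. For every $t$, the last sum is then a partial sum $\sum_{i\le m}s_i\epsilon_i^k$. By \eqref{Doob}, the conditional second moment of the supremum is at most $4\sum_i\epsilon_i^{2k}$, which has mean $4n\sigma^{2k}$. Hence $n\|\Delta_k\|_2\le4\sigma^kn^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma-oracle}]
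(a) Write $d^*=\sum_iw_i\theta_i$ with $w_i(x)=\phi_\sigma(x-\theta_i)/\sum_j\phi_\sigma(x-\theta_j)$. Then $d^*$ takes values in $[\min_i\theta_i,\max_i\theta_i]$, an interval whose length we call $r$. Since $w_i'=\sigma^{-2}w_i(\theta_i-d^*)$ and $\sum_iw_i(\theta_i-d^*)=0$,
\[
d^{*\prime}=\sigma^{-2}\sum_iw_i(\theta_i-d^*)^2\ge0,\qquad
|d^{*\prime\prime}|=\sigma^{-4}\Big|\sum_iw_i(\theta_i-d^*)^3\Big|\le\sigma^{-2}r\,d^{*\prime}.
\]
Integrating gives $TV(d^{*\prime})\le\sigma^{-2}r^2$. On $A$, the range of $d^*$ lies in $I_n$ and $r\le|I_n|$.

(b) Let $\theta_j$ be a largest and $\theta_l$ a smallest mean. The event $A$ holds if $\epsilon_j\ge-b_n$ and $\epsilon_l\le b_n$. Each condition fails with probability at most $\frac12\exp\{-b_n^2/(2\sigma^2)\}=\frac12n^{-\kappa/2}$.

(c) Take $p=4\log n\ge4$. The Gaussian moment bound $\|\epsilon_1\|_p\le\sigma p^{1/2}$ gives
\[
\big\|\max_i|\epsilon_i|\big\|_4\le n^{1/p}\|\epsilon_1\|_p\le2e^{1/4}\sigma\log^{1/2}n,
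\]
and $2e^{1/4}+3^{1/2}<5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm-sure}]
Let $c=\sigma^2+n^{-1}\sum_i(\theta_i^2-X_i^2)$, and take any $d\in\mathcal{D}_{1,n}$. Integration by parts gives $\int(d\,f_\theta'+d'f_\theta)\,dx=0$, which is Stein's identity. So by \eqref{expand}, \eqref{measures} and \eqref{SURE},
\[
R_n(d)-\hat R_1(d)-c=\frac2n\sum_{i=1}^n\{\epsilon_i\,d(X_i)-\sigma^2d'(X_i)\}=2\nu_1(d)-2\sigma^2\nu_0(d').
\]
Since $d$ is monotone with values in $[-M,M]$, we have $V(d)\le3M$. The limit $d'(-\infty)$ exists because $TV(d')<\infty$, and it is zero because $d$ is bounded. Hence $V(d')\le\tau_n\le4M^2/\sigma^2$. Lemma \ref{lemma-halfline} now gives, for every sample and every $d\in\mathcal{D}_{1,n}$,
\[
|R_n(d)-\hat R_1(d)-c|\le\Gamma,\qquad\text{where }\Gamma=6M\Delta_1+8M^2\Delta_0 .
\]
On $A$ the oracle is feasible by Lemma \ref{lemma-oracle}(a), so $\hat R_1(\hat d)\le\hat R_1(d^*)$ and therefore $R_n(\hat d)\le R_n(d^*)+2\Gamma$. Off $A$ we still have $R_n(\hat d)\le4M^2$. Thus
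\begin{equation}
\label{basic}
R_n(\hat d)-R_n(d^*)\le2\Gamma+4M^2\,1_{A^c}.
\end{equation}
Take expectations, and apply the Cauchy--Schwarz inequality and Lemmas \ref{lemma-max} and \ref{lemma-oracle}:
\begin{align*}
R(\hat d;\theta)-R(d^*;\theta)
&\le12\|M\|_2\|\Delta_1\|_2+16\|M\|_4^2\|\Delta_0\|_2+4\|M\|_4^2\,P(A^c)^{1/2}\\
&\le(48\sigma K_n+64K_n^2)\,n^{-1/2}+4K_n^2\,n^{-3/4}.
\end{align*}
Because $\sigma\le K_n/5$, this is at most $78K_n^2n^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm-kde}]
Take $c$ as above and any $d\in\mathcal{C}_{0,n}$, so that again $V(d)\le3M$. Integration by parts gives $\int\hat f_h\,d\mu_d=-\int d\,\hat f_h'\,dx$, and hence
\[
R_n(d)-\hat R_0(d;h)-c=2\nu_1(d)+2\sigma^2\int d\,(\hat f_h-f_\theta)'\,dx .
\]
The signed measure $(\hat f_h-f_\theta)'\,dx$ assigns mass $f_\theta(t)-\hat f_h(t)$ to $(t,\infty)$. To bound this mass, write
\[
\hat f_h(t)-f_\theta(t)=\nu_0\{\phi_h(t-\cdot)\}+(f_\theta*\phi_h-f_\theta)(t).
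\]
The first term is at most $\Delta_0/h$ in absolute value, by Lemma \ref{lemma-halfline} and $V\{\phi_h(t-\cdot)\}=2\phi_h(0)\le1/h$. By Taylor's theorem, the second is at most $\frac12h^2\sup|f_\theta''|\le h^2/\sigma^3$ in absolute value. Lemma \ref{lemma-halfline} therefore gives
\[
|R_n(d)-\hat R_0(d;h)-c|\le\Gamma,\qquad\text{where now }\Gamma=6M\Big(\Delta_1+\frac{\sigma^2\Delta_0}h+\frac{h^2}\sigma\Big).
\]
Since $d^*\in\mathcal{D}$ on $A$, inequality \eqref{basic} holds for $\tilde d_h$ with this $\Gamma$. Taking expectations as before, with $P(A^c)\le n^{-4/3}$, bounds the regret by
\[
12K_n\Big(\frac{4\sigma}{n^{1/2}}+\frac{4\sigma^2}{hn^{1/2}}+\frac{h^2}\sigma\Big)+4K_n^2\,n^{-2/3},
\]
which implies the claim.
\end{proof}

\end{document}
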